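\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Interlacing characterizes Angelesco and Nikishin systems]{Zeros of multiple orthogonal polynomials: interlacing characterizes Angelesco and Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the interlacing of zeros of type I multiple orthogonal polynomials determines the structure of the orthogonality measures. For any number of measures, the neighbouring type I polynomials of a perfect system interlace at all multi-indices if and only if the system is an Angelesco system. The only assumption is a determinacy condition, which holds automatically for compact supports and cannot be dropped.

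For two compactly supported measures with a square integrable ratio and no mass at the endpoints, we prove the converse of the interlacing theorem of Kozhan and Vaktn\"as. Type II interlacing, together with type I interlacing in the cone $n_2\le n_1+1$, holds if and only if the pair is a Nikishin system whose second generating measure may charge infinity. Neither theorem assumes anything about the location of the zeros or the smoothness of the measures.
\end{abstract}
\maketitle

\section{Introduction}

Let $\calM$ denote the class of positive Borel measures on $\bbR$ with infinite support and finite moments, and let $\bbN=\{0,1,2,\ldots\}$. Consecutive orthogonal polynomials of any $\mu\in\calM$ have real interlacing zeros, so for a single measure this property says nothing about $\mu$. We show that for several measures it is very restrictive.

Let $\bm\mu=(\mu_1,\ldots,\mu_r)\in\calM^r$, $\bm n\in\bbN^r$, and $|\bm n|=n_1+\dots+n_r$. The type I polynomials $\bm A_{\bm n}=(A^{(1)}_{\bm n},\ldots,A^{(r)}_{\bm n})$ are defined by $\deg A^{(j)}_{\bm n}\le n_j-1$ and
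\begin{equation}\label{eq:typeI}
\sum_{j=1}^r\int A^{(j)}_{\bm n}(x)x^k\,d\mu_j(x)=
\begin{cases}0,&0\le k\le|\bm n|-2,\\ 1,&k=|\bm n|-1.\end{cases}
\end{equation}
The type II polynomial $P_{\bm n}$ is monic of degree $|\bm n|$ and satisfies
\begin{equation}\label{eq:typeII}
\int P_{\bm n}(x)x^k\,d\mu_j(x)=0,\qquad 0\le k\le n_j-1,\quad 1\le j\le r.
\end{equation}
The index $\bm n$ is normal if these problems are uniquely solvable, and $\bm\mu$ is perfect if all indices are normal. We write $p\sim q$ if the zeros of $p$ and $q$ are real, simple, and strictly interlace.

The theory has two model classes. In an Angelesco system, the convex hulls of any two of the supports have at most one common point. In a Nikishin system of two measures,
\begin{equation}\label{eq:Nik}
d\mu_2(x)=\Big(\int\frac{d\sigma(t)}{|t-x|}\Big)d\mu_1(x),
\end{equation}
where $\sigma\in\calM$ lives on one side of $\supp\mu_1$. Kozhan and Vaktn\"as \cite{KV} expressed interlacing through the normality of Christoffel transforms, and deduced the following two facts.
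\begin{enumerate}[(A)]
\item For an Angelesco system, $A^{(j)}_{\bm n-\bm e_j}\sim A^{(j)}_{\bm n}$ whenever $n_j\ge2$.
\item For a Nikishin system of two measures, $A^{(2)}_{\bm n-\bm e_2}\sim A^{(2)}_{\bm n}$ whenever $2\le n_2\le n_1+1$.
\end{enumerate}
Type II interlacing, $P_{\bm n}\sim P_{\bm n+\bm e_j}$, holds for both classes, and also for the much larger class of AT systems. As noted in \cite{KV}, type I polynomials of an AT system need not even be real-rooted. This raises the question of which systems satisfy (A) or (B).

Our first result (Theorem~\ref{thm:A}) is that a perfect system with property (A) is an Angelesco system. This holds for every $r$ and for arbitrary measures, provided that $(1+x^2)(\mu_1+\dots+\mu_r)$ is determined by its moments. In particular, for compactly supported measures any overlap of the convex hulls, however little mass it carries, destroys normality or interlacing at some index. Without determinacy the statement is false (Proposition~\ref{prop:example}).

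Our second result (Theorem~\ref{thm:B}) concerns the opposite situation, $d\mu_2=f\,d\mu_1$ with $f\in L^2(\mu_1)$. Here $\mu_1$ is compactly supported and has no mass at the two extreme points of its support. We show that such a pair is perfect, has type II interlacing, and has property (B) if and only if
\begin{equation}\label{eq:wide}
f(x)=C+\int\frac{d\sigma(t)}{|t-x|},\qquad C\ge0,\quad \int\frac{d\sigma(t)}{1+|t|}<\infty,
\end{equation}
for a positive measure $\sigma$ with infinite support lying on one side of $\supp\mu_1$. This is \eqref{eq:Nik} with the moment condition on $\sigma$ relaxed and with a mass $C$ at infinity. Thus interlacing alone forces a function that is merely square integrable to continue analytically to a slit plane. It also forces the type I zeros to avoid the support, which is the unusual feature of Nikishin systems pointed out in \cite{KV}. We do not treat Nikishin systems of three or more measures.

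Both proofs start from one observation: type I interlacing implies a quadratic inequality between four neighbouring moment determinants (Lemma~\ref{lem:ineq}). Under (A), the inequality determines the signs of all determinants by induction from the origin. These signs persist under multiplication of the system by the square of any polynomial, which lets us concentrate the measures at two chosen points. Under (B), the same inequality determines the signs by induction from infinity. Consecutive rows of the table then turn out to be asymptotic Darboux transforms of each other. Comparing their essential spectra locates the zeros, and simultaneous Gaussian quadrature recovers $\sigma$.

\smallskip

Section~\ref{s:prelim} collects the recurrence relations and derives the basic inequality. Section~\ref{s:A} is devoted to Angelesco systems, and Section~\ref{s:N} to Nikishin systems.

The closest earlier work is \cite{KV}, whose criteria are used throughout. Property (A) goes back to \cite{FMM}, see also \cite{DY}. Haneczok and Van Assche \cite{HVA} showed that positive recurrence coefficients give type II interlacing, and Lemma~\ref{lem:stable} combines their idea with the criterion of \cite{KV}. The signs that we derive from interlacing were known to occur in the two model classes: see \cite{ADY,KV} for Angelesco systems and \cite{K} for Nikishin systems. Sufficient conditions for a Nikishin structure in terms of recurrence coefficients were given in \cite{AKS}. We are not aware of earlier results that recover either structure from interlacing.

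\section{Preliminaries}\label{s:prelim}

\subsection{Normality and Christoffel transforms}
\hfill\\

Let $D_{\bm n}=D_{\bm n}[\bm\mu]$ be the determinant of the matrix $\big(\int x^{k+l}d\mu_j\big)$. Its rows are labelled by the pairs $(j,k)$ with $0\le k<n_j$, in lexicographic order, and its columns by $0\le l<|\bm n|$. We put $D_{\bm 0}=1$. An index $\bm n$ is normal exactly when $D_{\bm n}\ne0$. For a perfect system, $\deg A^{(j)}_{\bm n}=n_j-1$ whenever $n_j\ge1$.

For a function $g$, we write $g\mu$ for the measure $g(x)\,d\mu(x)$ and $g\bm\mu$ for $(g\mu_1,\ldots,g\mu_r)$. By convention, a non-zero constant interlaces every polynomial of degree one. The following statement is contained in \cite[Lemma 2.2, Theorems 5.1 and 5.5]{KV}.

\begin{prop}[\cite{KV}]\label{prop:KV}
Let $\bm\mu\in\calM^r$ be perfect.
\begin{enumerate}[(i)]
\item $P_{\bm n}\sim P_{\bm n+\bm e_j}$ if and only if $P_{\bm n}$ is real-rooted and $\bm n$ is normal for $(x-t)^2\bm\mu$ for all $t\in\bbR$.
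\item Let $n_j\ge2$. Then $A^{(j)}_{\bm n-\bm e_j}\sim A^{(j)}_{\bm n}$ if and only if $A^{(j)}_{\bm n-\bm e_j}$ is real-rooted and $\bm n-2\bm e_j$ is normal for $(\mu_1,\ldots,(x-t)^2\mu_j,\ldots,\mu_r)$ for all $t\in\bbR$.
\end{enumerate}
\end{prop}

We also use the following standard fact. If $p\sim q$ are monic and $\deg q=\deg p+1\ge2$, then
\begin{equation}\label{eq:pf}
\frac{q(x)}{p(x)}=x-y-\sum_{t:\,p(t)=0}\frac{\rho_t}{x-t},\qquad y\in\bbR,\quad \rho_t>0.
\end{equation}

\subsection{Recurrence relations}
\hfill\\

For the rest of this section, $\bm\mu=(\mu_1,\mu_2)\in\calM^2$ is perfect, and we write indices as $(n,m)$. Note that $D_{n,0}>0$, $D_{0,m}>0$, and
\begin{equation}\label{eq:swap}
D_{m,n}[\mu_2,\mu_1]=(-1)^{nm}D_{n,m}[\mu_1,\mu_2].
\end{equation}
The nearest-neighbour recurrence relations \cite{VA} state that, for $k=1,2$,
\begin{align}
xP_{\bm n}&=P_{\bm n+\bm e_k}+b_{\bm n;k}P_{\bm n}+a_{\bm n;1}P_{\bm n-\bm e_1}+a_{\bm n;2}P_{\bm n-\bm e_2},\label{eq:recII}\\
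x\bm A_{\bm n}&=\bm A_{\bm n-\bm e_k}+b_{\bm n-\bm e_k;k}\bm A_{\bm n}+a_{\bm n;1}\bm A_{\bm n+\bm e_1}+a_{\bm n;2}\bm A_{\bm n+\bm e_2}\quad(n_k\ge1).\label{eq:recI}
\end{align}
Here $a_{\bm n;j}=0$ if $n_j=0$. Otherwise (see, e.g., \cite[Section 2.3]{K})
\begin{equation}\label{eq:ab}
a_{\bm n;j}=\frac{D_{\bm n+\bm e_j}D_{\bm n-\bm e_j}}{D_{\bm n}^2},
\qquad\text{and}\qquad
\delta_{n,m}:=b_{n,m;2}-b_{n,m;1}=\frac{D_{n+1,m+1}D_{n,m}}{D_{n+1,m}D_{n,m+1}}
\end{equation}
for all $n,m\ge0$. Subtracting the two relations \eqref{eq:recII} gives
\begin{equation}\label{eq:Pdiff}
P_{n,m+1}=P_{n+1,m}-\delta_{n,m}P_{n,m}.
\end{equation}
Since $b_{\bm n;k}$ is the sum of the zeros of $P_{\bm n+\bm e_k}$ minus the sum of the zeros of $P_{\bm n}$, we also have
\begin{equation}\label{eq:bb}
b_{n+1,m;2}=b_{n,m+1;1}+\delta_{n,m}.
\end{equation}

Let $P_k=P_{k,0}$ be the monic orthogonal polynomials of $\mu_1$, and put $G_k(p)=\int P_k\,p\,d\mu_2$. Replacing the monomials $x^l$ by $P_l$ in the columns of $D_{n,m}$ makes the matrix block triangular, so
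\begin{equation}\label{eq:G}
D_{n,m}=D_{n,0}\det\big(G_{n+i}(x^l)\big)_{i,l=0}^{m-1}.
\end{equation}
Denote by $B_{n,m}$ the monic multiple of $A^{(2)}_{n,m+1}$. It has degree $m$. By \eqref{eq:typeI} and \eqref{eq:G},
\begin{equation}\label{eq:GB}
G_k(B_{n,m})=0\quad(n\le k<n+m),\qquad G_{n+m}(B_{n,m})=\frac{D_{n,m+1}}{D_{n,m}},
\end{equation}
and therefore $A^{(2)}_{n,m+1}=(D_{n,m}/D_{n,m+1})B_{n,m}$.

Whenever all the indices involved are non-negative, set
\[
\gamma_{n,m}=\frac{D_{n-1,m+1}D_{n+1,m}}{D_{n,m}D_{n,m+1}},\quad
c_{n,m}=\frac{D_{n-1,m+1}D_{n,m-1}}{D_{n-1,m}D_{n,m}},\quad
s_{n,m}=\frac{D_{n-1,m+1}D_{n+1,m-1}}{D_{n,m}^2}.
\]
Direct cancellation shows that
\begin{equation}\label{eq:products}
\begin{gathered}
a_{n,m;1}=\gamma_{n,m}\delta_{n-1,m},\qquad a_{n,m+1;1}=\gamma_{n,m}\delta_{n,m},\\
s_{n,m}=\gamma_{n,m}c_{n+1,m}=\gamma_{n,m-1}c_{n,m}.
\end{gathered}
\end{equation}

\begin{lem}
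For $n\ge1$,
\begin{align}
B_{n-1,m}&=B_{n,m}+c_{n,m}B_{n,m-1},&&m\ge1,\label{eq:Bdiff}\\
xB_{n,m}&=B_{n,m+1}+y_{n,m}B_{n,m}+R_{n,m},&&m\ge0,\label{eq:Brec}
\end{align}
where $R_{n,0}=0$, $R_{n,m}=a_{n,m;2}B_{n,m-1}-s_{n,m}B_{n+1,m-1}$ for $m\ge1$, and
\begin{equation}\label{eq:y}
y_{n,m}=b_{n,m;1}+\delta_{n,m}+\gamma_{n,m},\qquad
y_{n+1,m}=b_{n,m+1;1}+\delta_{n,m}+\gamma_{n+1,m}.
\end{equation}
\end{lem}
\begin{proof}
Take the second component of \eqref{eq:recI} at the index $(n,m+1)$. The difference of the cases $k=1$ and $k=2$ shows that $A^{(2)}_{n-1,m+1}-A^{(2)}_{n,m}$ is a multiple of $B_{n,m}$. Dividing by the leading coefficient gives \eqref{eq:Bdiff}.

In monic form, the case $k=2$ reads
\[
xB_{n,m}=a_{n,m;2}B_{n,m-1}+b_{n,m;2}B_{n,m}+\gamma_{n,m}B_{n+1,m}+B_{n,m+1}.
\]
Substitute $B_{n+1,m}=B_{n,m}-c_{n+1,m}B_{n+1,m-1}$, omitting the last term if $m=0$. This gives \eqref{eq:Brec} with $y_{n,m}=b_{n,m;2}+\gamma_{n,m}$. Now \eqref{eq:y} follows from \eqref{eq:ab} and \eqref{eq:bb}.
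\end{proof}

\subsection{Inequalities implied by interlacing}
\hfill\\

\begin{lem}\label{lem:ineq}
Let $n,m\ge1$.
\begin{enumerate}[(i)]
\item If $A^{(2)}_{n,m+1}\sim A^{(2)}_{n,m+2}$, then $a_{n,m;2}>s_{n,m}$, that is,
\[
D_{n,m+1}D_{n,m-1}>D_{n-1,m+1}D_{n+1,m-1}.
\]
\item If $A^{(1)}_{n+1,m}\sim A^{(1)}_{n+2,m}$, then $D_{n+1,m}D_{n-1,m}>D_{n-1,m+1}D_{n+1,m-1}$.
\item If $P_{n,m}\sim P_{n+1,m}$, then $a_{n,m;1}+a_{n,m;2}>0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:Brec}, as $x\to\infty$,
\[
\frac{B_{n,m+1}(x)}{B_{n,m}(x)}=x-y_{n,m}-\frac{a_{n,m;2}-s_{n,m}}{x}+O(x^{-2}).
\]
Comparison with \eqref{eq:pf} proves (i). Part (ii) is (i) for the pair $(\mu_2,\mu_1)$, because the signs from \eqref{eq:swap} cancel in each product. Part (iii) follows from \eqref{eq:recII} and \eqref{eq:pf} in the same way as (i).
\end{proof}

\section{Zero interlacing and Angelesco systems}\label{s:A}

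\subsection{The characterization}
\hfill\\

\begin{thm}\label{thm:A}
Let $\bm\mu\in\calM^r$, put $\mu=\mu_1+\dots+\mu_r$, and assume that the Hamburger moment problem for $(1+x^2)\mu$ is determinate. The following are equivalent.
\begin{enumerate}[(i)]
\item $\bm\mu$ is perfect, and $A^{(j)}_{\bm n-\bm e_j}\sim A^{(j)}_{\bm n}$ for all $j$ and all $\bm n$ with $n_j\ge2$.
\item $\bm\mu$ is an Angelesco system.
\end{enumerate}
\end{thm}
\begin{rem}
The assumption holds if $\int e^{\varepsilon|x|}d\mu<\infty$ for some $\varepsilon>0$, and in particular if the supports are compact. To obtain (ii) we only use (i) at indices with at most two non-zero entries.
\end{rem}

Call a pair $\bm\nu\in\calM^2$ \emph{positive} if $D_{n,m}[\bm\nu]>0$ for all $n,m\ge0$. The proof rests on two lemmas, neither of which needs determinacy.

\begin{lem}\label{lem:positive}
Let $(\mu_1,\mu_2)\in\calM^2$ satisfy (i) of Theorem~\ref{thm:A}, and let $D_{1,1}>0$. Then the pairs $(\mu_1,\mu_2)$ and $((x-t)^2\mu_1,\mu_2)$, $t\in\bbR$, are positive.
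\end{lem}
\begin{proof}
We show that $D_{n,m}>0$ by induction on $n+m$. This is known if $nm=0$ or $n=m=1$. For the remaining indices, Lemma~\ref{lem:ineq} gives
\begin{align*}
D_{n,m}D_{n,m-2}&>D_{n-1,m}D_{n+1,m-2},&&n\ge1,\ m\ge2,\\
D_{n,1}D_{n-2,1}&>D_{n-2,2}D_{n,0},&&n\ge2.
\end{align*}
In each line, every determinant other than the first has a shorter index and so is positive. Hence the first is positive too.

The determinant $D_{n,m}[(x-t)^2\mu_1,\mu_2]$ is a polynomial in $t$ with leading term $D_{n,m}t^{2n}$. It has no real zeros, by Proposition~\ref{prop:KV}(ii) at the index $(n+2,m)$. Therefore it is positive on $\bbR$.
\end{proof}

\begin{lem}\label{lem:stable}
If $\bm\nu$ is positive, then so is $p^2\bm\nu$ for every real polynomial $p\not\equiv0$.
\end{lem}
\begin{proof}
Up to a positive constant, $p^2$ is a product of factors $|x-z|^2$ with $z\in\bbC$. So it suffices to treat one such factor. Let $P_{\bm n}$ be the type II polynomials of $\bm\nu$, and define the polynomial
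\[
K_{\bm n}(z,w)=\frac{P_{\bm n+\bm e_k}(z)P_{\bm n}(w)-P_{\bm n}(z)P_{\bm n+\bm e_k}(w)}{z-w}.
\]
It does not depend on $k$, by \eqref{eq:Pdiff}. From \eqref{eq:recII} we get $K_{\bm0}=1$ and
\[
K_{\bm n}(z,\bar z)=|P_{\bm n}(z)|^2+\sum_{j:\,n_j\ge1}a_{\bm n;j}K_{\bm n-\bm e_j}(z,\bar z).
\]
The coefficients in the sum are positive by \eqref{eq:ab}. Hence $K_{\bm n}(z,\bar z)>0$ for all $\bm n$ and all $z\in\bbC$.

Suppose that $\bm n$ is not normal for $|x-z|^2\bm\nu$. Then there is a polynomial $q\not\equiv0$ of degree less than $|\bm n|$ such that $(x-z)(x-\bar z)q(x)$ satisfies \eqref{eq:typeII} for $\bm\nu$. This product has degree at most $|\bm n|+1$, so it is a non-trivial linear combination of $P_{\bm n}$ and $P_{\bm n+\bm e_1}$. It vanishes at $z$ and $\bar z$, with a double zero if $z$ is real. This forces $K_{\bm n}(z,\bar z)=0$, a contradiction.

Thus $z\mapsto D_{\bm n}[|x-z|^2\bm\nu]$ is a continuous real function with no zeros in $\bbC$. It is asymptotic to $|z|^{2|\bm n|}D_{\bm n}[\bm\nu]$ at infinity, so it is positive everywhere.
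\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
That (ii) implies (i) is known, see \cite{FMM} and \cite[Theorem 3.3 and Corollary 5.7]{KV}.

Assume (i). The polynomials of a subsystem $(\mu_i,\mu_j)$ are those of $\bm\mu$ at the indices whose other entries are zero, so each subsystem inherits (i). It is therefore enough to show that the convex hulls of $\supp\mu_1$ and $\supp\mu_2$ do not overlap. By \eqref{eq:swap}, we may order these two measures so that $D_{1,1}[\mu_1,\mu_2]>0$.

By Lemmas~\ref{lem:positive} and \ref{lem:stable}, $D_{1,1}[(x-t)^2p^2\mu_1,p^2\mu_2]>0$ for all $t\in\bbR$ and all real polynomials $p\not\equiv0$. Written out, this says that
\begin{equation}\label{eq:double}
\iint(y-x)(x-t)^2g(x)g(y)\,d\mu_1(x)\,d\mu_2(y)\ge0
\end{equation}
for $g=p^2$. By a theorem of M.~Riesz \cite{R}, if $\rho$ is determinate then the polynomials are dense in $L^2((1+x^2)\rho)$. So they are dense in $L^2((1+x^2)^2\mu)$. Approximating $\sqrt g$ in this space, we obtain \eqref{eq:double} for every bounded Borel function $g\ge0$.

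Let $I_\varepsilon(u)=(u-\varepsilon,u+\varepsilon)$. Let $S$ be the set of $u\in\supp\mu$ at which the limits
\[
w_j(u)=\lim_{\varepsilon\to0}\frac{\mu_j(I_\varepsilon(u))}{\mu(I_\varepsilon(u))},\qquad j=1,2,
\]
exist. By the differentiation theorem for measures, $S$ has full $\mu$-measure and $\mu_j=w_j\mu$. Take $u<v$ in $S$, and apply \eqref{eq:double} with
\[
g=\frac{\mathbf 1_{I_\varepsilon(u)}}{\mu(I_\varepsilon(u))}+\frac{\mathbf 1_{I_\varepsilon(v)}}{\mu(I_\varepsilon(v))}.
\]
Letting $\varepsilon\to0$ and dividing by $v-u$, we find
\[
(u-t)^2w_1(u)w_2(v)\ge(v-t)^2w_1(v)w_2(u).
\]
The choice $t=u$ gives $w_1(v)w_2(u)=0$. Hence no point of $\{w_2>0\}$ lies to the left of a point of $\{w_1>0\}$. These sets carry $\mu_2$ and $\mu_1$, so $\sup\supp\mu_1\le\inf\supp\mu_2$.
\end{proof}

\subsection{The role of determinacy}
\hfill\\

\begin{prop}\label{prop:example}
For every $\mu_1\in\calM$ there is $\mu_2\in\calM$ such that $(\mu_1,\mu_2)$ satisfies (i) of Theorem~\ref{thm:A}.
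\end{prop}
\begin{rem}
Take $\mu_1$ to be Gaussian. It is determinate and its support is $\bbR$, so no Angelesco system even has the same moments as $(\mu_1,\mu_2)$.
\end{rem}
\begin{proof}
We choose the moments $u_0,u_1,\ldots$ of $\mu_2$ one at a time. Form $D_{n,m}$ and
\[
E_{n,m}(t)=D_{n,m}[(x-t)^2\mu_1,\mu_2],\qquad F_{n,m}(t)=D_{n,m}[\mu_1,(x-t)^2\mu_2]
\]
from these numbers. We want all of them to be positive for all real $t$. For $m=0$ they are.

Let $m\ge1$. The last $u_k$ that occurs in $D_{n,m}$ and $E_{n,m}$ is $u_{n+2m-2}$, and the last one in $F_{n,m}$ is $u_{n+2m}$. In each case it occurs only in the lower right entry. Its cofactor is the corresponding determinant at $(n,m-1)$, which was made positive at an earlier step.

For large values of this moment, all three determinants are positive. For $D_{n,m}$ this is clear. The polynomial $E_{n,m}$ has degree at most $2n$, and its cofactor is a positive polynomial of degree exactly $2n$. The polynomial $F_{n,m}$ has the leading coefficient $D_{n,m}$, which is already fixed and positive, so only a compact set of $t$ needs attention.

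Each $u_k$ is subject to finitely many conditions, so the construction can be completed. Since $D_{0,m}>0$ for all $m$, Hamburger's theorem gives $\mu_2\in\calM$ with these moments. The pair is perfect, and interlacing follows from Proposition~\ref{prop:KV}(ii) by induction on the degree.
\end{proof}

\section{Zero interlacing and Nikishin systems}\label{s:N}

\subsection{The characterization}
\hfill\\

\begin{thm}\label{thm:B}
Let $\mu_1,\mu_2\in\calM$ and $\mu_2=f\mu_1$ with $f\in L^2(\mu_1)$. Suppose that the convex hull of $\supp\mu_1$ is a compact interval $[\alpha,\beta]$ and that $\mu_1(\{\alpha,\beta\})=0$. The following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(\mu_1,\mu_2)$ is perfect, $P_{\bm n}\sim P_{\bm n+\bm e_j}$ for all $\bm n$ and $j$, and $A^{(2)}_{\bm n-\bm e_2}\sim A^{(2)}_{\bm n}$ whenever $2\le n_2\le n_1+1$.
\item The representation \eqref{eq:wide} holds $\mu_1$-a.e., with a positive measure $\sigma$ whose support is infinite and lies either in $[\beta,\infty)$ or in $(-\infty,\alpha]$.
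\end{enumerate}
\end{thm}

Recall that $(w_1\mu,w_2\mu)$ is an AT system on $[\alpha,\beta]$ if $w_1,w_2$ are continuous and, for all $n,m$, the functions $x^kw_1$ $(k<n)$ and $x^kw_2$ $(k<m)$ form a Chebyshev system there. Such a pair is perfect and has type II interlacing \cite[Theorem 3.6 and Corollary 5.4]{KV}, and $w_2/w_1$ is bounded. This gives the following.

\begin{cor}
Let $[\alpha,\beta]$ be the convex hull of the support of $\mu\in\calM$, and let $\mu(\{\alpha,\beta\})=0$. An AT system $(w_1\mu,w_2\mu)$ on $[\alpha,\beta]$ with positive weights has property {\rm(B)} if and only if $f=w_2/w_1$ satisfies (ii) of Theorem~\ref{thm:B}.
\end{cor}

We prove that (ii) implies (i) in Section~\ref{ss:direct}. The converse, which is the main part, occupies Sections~\ref{ss:locI}--\ref{ss:quad}.

\subsection{From the integral representation to interlacing}\label{ss:direct}
\hfill\\

For $C=0$ and $\sigma\in\calM$ this implication is in \cite{KV}. The general case follows from the usual zero counting.

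By reflection, let $\supp\sigma\subseteq[\beta,\infty)$. Denote by $\calS$ the class of all functions \eqref{eq:wide} on $(-\infty,\beta)$ with such a $\sigma$ of infinite support. In the variable $\lambda=\beta-x$, these are the non-rational Stieltjes functions. If $h\not\equiv0$ is a Stieltjes function, then so is $1/(\lambda h(\lambda))$ \cite[Theorems 6.2 and 7.3]{SSV}. Therefore
\begin{equation}\label{eq:recip}
f\in\calS\quad\Longrightarrow\quad \frac1{(\beta-x)f(x)}\in\calS.
\end{equation}

\begin{lem}\label{lem:normal}
Let $g\in\calS$, and let $q$ be a real polynomial of degree $d\ge0$ that does not change sign on $(\beta,\infty)$. Let $\nu\in\calM$ be carried by $(-\infty,\beta)$, and let $qg\nu$ have finite moments. Then $(n,m)$ is normal for $(\nu,qg\nu)$ whenever $m+d\le n+1$.
\end{lem}
\begin{proof}
Let $N=n+m$, and suppose that $(n,m)$ is not normal. Then there are real polynomials $U,V$, not both zero, with $\deg U<n$ and $\deg V<m$, such that $(U+Vqg)\nu$ annihilates all polynomials of degree less than $N$. So $U+Vqg$ has at least $N$ distinct zeros $x_1,\ldots,x_N$ in $(-\infty,\beta)$. In particular $V\not\equiv0$.

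Take the divided difference of $V(U+Vqg)$ at these points, and let $C,\sigma$ represent $g$. Since $\deg UV\le N-2$ and $\deg V^2q\le N-1$, we get
\[
0=C\kappa+\int\frac{V(t)^2q(t)}{(t-x_1)\cdots(t-x_N)}\,d\sigma(t),
\]
where $\kappa$ is the coefficient of $t^{N-1}$ in $V^2q$. The integral is non-zero, and $C\kappa$ is zero or has the same sign. This is a contradiction.
\end{proof}

With $q=1$, the lemma shows that $(n,m)$ is normal for $(\mu_1,f\mu_1)$ when $m\le n+1$. With $\nu=\mu_2$, $q=\beta-x$, and \eqref{eq:recip}, it gives normality when $n\le m$. Thus $\bm\mu$ is perfect. The same argument applies to $(x-t)^2\bm\mu$ for every real $t$. With $q=(x-t)^2$, the lemma shows that $\bm n-2\bm e_2$ is normal for $(\mu_1,(x-t)^2\mu_2)$ when $2\le n_2\le n_1+1$. Proposition~\ref{prop:KV} and induction on the degree now give (i).

\subsection{Zero location for type I polynomials}\label{ss:locI}
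\hfill\\

From now on we assume the hypotheses of Theorem~\ref{thm:B} and condition (i). In the notation of Section~\ref{s:prelim}, the type I hypothesis reads
\begin{equation}\label{eq:cone}
B_{n,m-1}\sim B_{n,m},\qquad 1\le m\le n.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(\mu_1)$. Since the support is compact and $x^lf\in L^2(\mu_1)$, the extremal property of $P_k$ and Bessel's inequality give
\begin{equation}\label{eq:Bessel}
\|P_{k+1}\|=O(\|P_k\|),\qquad G_k(x^l)=o(\|P_k\|),\qquad k\to\infty,
\end{equation}
for each fixed $l$. Below, all limits and bounds refer to $n\to\infty$ with $m$ fixed.

\begin{lem}\label{lem:sign}
Fix $m\ge0$. Suppose that $D_{n,m}$ has the same sign for all $n\ge m+2$, and that the coefficients of $B_{n,m}$ and $R_{n,m}$ are bounded. Then $D_{n,m+2}$ has the opposite sign for all $n\ge m+1$.
\end{lem}
\begin{proof}
Put $\Phi_n=D_{n,m+2}/D_{n+1,m}$ for $n\ge m+1$. For $n\ge m+2$, \eqref{eq:cone} and Lemma~\ref{lem:ineq}(i) at $(n,m+1)$ give
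\[
D_{n,m+2}D_{n,m}>D_{n-1,m+2}D_{n+1,m}.
\]
Dividing by $D_{n,m}D_{n+1,m}>0$, we see that $\Phi_n>\Phi_{n-1}$. It remains to show that $\Phi_n\to0$, for then every $\Phi_n$ is negative.

In the determinant \eqref{eq:G} for $D_{n-1,m+2}$, replace $x^m$ and $x^{m+1}$ by the monic polynomials
\[
B=B_{n,m},\qquad \widehat B=xB_{n,m}-R_{n,m}=B_{n,m+1}+y_{n,m}B_{n,m}.
\]
Both have bounded coefficients. By \eqref{eq:GB}, both are annihilated by $G_n,\ldots,G_{n+m-1}$. Expanding along these two columns, and using $D_{n,0}/D_{n-1,0}=\|P_{n-1}\|^2$, we obtain
\[
|\Phi_{n-1}|=\frac{\big|G_{n-1}(B)G_{n+m}(\widehat B)-G_{n-1}(\widehat B)G_{n+m}(B)\big|}{\|P_{n-1}\|^2}.
\]
This tends to zero by \eqref{eq:Bessel}.
\end{proof}

For $m=0$, the lemma gives $D_{n,2}<0$, and hence $a_{n,1;2}<0$, for all $n\ge1$. By Lemma~\ref{lem:ineq}(iii), $a_{n,1;1}>0$, that is, $D_{n+1,1}D_{n-1,1}>0$. Since $D_{0,1}>0$, the sequence $D_{n,1}=D_{n,0}\int P_n\,d\mu_2$ is either positive or alternating. The reflection $x\mapsto-x$ multiplies it by $(-1)^n$ and preserves all our hypotheses. So we may assume that
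\begin{equation}\label{eq:orient}
D_{n,1}>0,\qquad n\ge0.
\end{equation}

\begin{prop}\label{prop:locI}
Under \eqref{eq:orient}, the polynomials $B_{n,m}$ converge as $n\to\infty$ for each $m$, and all zeros of $B_{n,m}$ with $n\ge m$ lie in $(\beta,\infty)$.
\end{prop}
\begin{proof}
We prove the following three statements by induction on $m\ge0$.
\begin{enumerate}
\item[$(a_m)$] $(-1)^{k(k-1)/2}D_{n,k}>0$ for all $k\le m+1$ and $n\ge\max(k-1,0)$.
\item[$(b_m)$] $B_{n,m}$ converges to a polynomial $B_{\infty,m}$, $R_{n,m}\to0$, and the zeros of $B_{n,m}$ lie in $(\beta,\infty)$ for $n\ge m$.
\item[$(c_m)$] The Jacobi matrix $J_m$ is bounded and has the same essential spectrum as $J_0$.
\end{enumerate}
Here $J_m$ acts on $\ell^2(\{m+1,m+2,\ldots\})$. It has diagonal entries $b_{n,m;1}$, and entries $\sqrt{a_{n,m;1}}$ in the positions $(n-1,n)$ and $(n,n-1)$. These are real by $(a_m)$.

The matrix $J_0$ is the Jacobi matrix of $\mu_1$ without its first row and column. The point $\beta$ lies in $\supp\mu_1$ and carries no mass, so it is not isolated in the support. Hence $\beta$ belongs to the essential spectrum of $J_0$.

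For $m=0$ the statements hold by \eqref{eq:orient}, since $B_{n,0}=1$ and $R_{n,0}=0$. Assume them for $m$.

\emph{Step 1: signs.} Lemma~\ref{lem:sign} gives $(a_{m+1})$. Consequently, for $n\ge m+2$,
\[
\delta_{n,m}>0,\qquad\gamma_{n,m}>0,\qquad c_{n,m+1}<0,\qquad a_{n,m+1;2}<0.
\]

\emph{Step 2: convergence.} Let $n\ge m+2$. By \eqref{eq:Bdiff}, the zeros of $B_{n-1,m+1}$ are the solutions of
\[
B_{n,m+1}(x)/B_{n,m}(x)=-c_{n,m+1}>0.
\]
By \eqref{eq:cone} and \eqref{eq:pf}, the left-hand side increases from $-\infty$ to $+\infty$ on each interval cut out by its poles. Therefore the $i$-th zero of $B_{n,m+1}$ strictly decreases with $n$ on $n\ge m+1$, for each $i$.

By \eqref{eq:Brec}, $y_{n,m}$ is the sum of the zeros of $B_{n,m+1}$ minus the sum of the zeros of $B_{n,m}$. By \eqref{eq:y}, $y_{n,m}>b_{n,m;1}$, which is bounded by $(c_m)$. Together with $(b_m)$, this bounds the sum of the zeros of $B_{n,m+1}$ from below. Since each zero decreases, each of them converges. So $y_{n,m}$ has a finite limit $y$, and \eqref{eq:Brec} yields
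\begin{equation}\label{eq:limit}
B_{\infty,m+1}(x)=(x-y)B_{\infty,m}(x).
\end{equation}

Now \eqref{eq:y} shows that the positive numbers $\delta_{n,m}$ and $\gamma_{n,m}$ are bounded, and \eqref{eq:Bdiff} shows that $c_{n,m+1}\to0$. By Lemma~\ref{lem:ineq}(i) and \eqref{eq:products},
\[
0>a_{n,m+1;2}>s_{n,m+1}=\gamma_{n,m}c_{n,m+1}\longrightarrow0.
\]
Hence $R_{n,m+1}\to0$.

\emph{Step 3: the new zero.} Define a bounded operator on $\ell^2(\{m+2,m+3,\ldots\})$ by
\[
(Lv)_n=\sqrt{\gamma_{n+1,m}}\,v_{n+1}-\sqrt{\delta_{n,m}}\,v_n.
\]
Remove the first row and column of $J_m$; this does not change its essential spectrum. Then \eqref{eq:products} and \eqref{eq:y} say precisely that
\[
L^*L=\operatorname{diag}(y_{n,m})-J_m,\qquad LL^*=\operatorname{diag}(y_{n+1,m})-J_{m+1}.
\]
In particular, $J_{m+1}$ is bounded. The operators $L^*L$ and $LL^*$ are unitarily equivalent on the orthogonal complements of their kernels (see, e.g., \cite{D}). These kernels have dimension at most one, because $L$ is bidiagonal with non-zero entries. So $L^*L$ and $LL^*$ have the same essential spectrum.

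Both diagonal matrices differ from $yI$ by compact operators. Weyl's theorem therefore gives $(c_{m+1})$. It also shows that $y-\beta$ lies in the essential spectrum of $L^*L\ge0$, so $y\ge\beta$.

By \eqref{eq:limit} and $(b_m)$, all zeros of $B_{\infty,m+1}$ lie in $[\beta,\infty)$. The zeros of $B_{n,m+1}$ strictly decrease to them. This completes the proof of $(b_{m+1})$.
\end{proof}

\subsection{Zero location for type II polynomials}
\hfill\\

\begin{prop}\label{prop:locII}
Under \eqref{eq:orient}, all zeros of every $P_{n,m}$ lie in $(-\infty,\beta]$.
\end{prop}
\begin{proof}
For $m=0$ this is classical. Assume it for all $P_{n,j}$ with $j\le m$. Suppose that some $P_{n_0,m+1}$ has a zero larger than a number $t>\beta$.

By interlacing in the first index, $P_{n,m+1}$ has a zero larger than $t$ for every $n\ge n_0$. Its other zeros are less than $\beta$, since $P_{n,m}\sim P_{n,m+1}$. Thus $P_{n,m+1}(t)<0$, and \eqref{eq:Pdiff} gives
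\[
\delta_{n,m}>\frac{P_{n+1,m}(t)}{P_{n,m}(t)}>0,\qquad n\ge n_0.
\]
Put $\eta_n=D_{n,m+1}/D_{n,m}$, so that $\eta_{n+1}=\delta_{n,m}\eta_n$. Then $|\eta_n|/P_{n,m}(t)$ increases for $n\ge n_0$, and hence $P_{n,m}(t)=O(|\eta_n|)$. By \eqref{eq:GB}, \eqref{eq:Bessel} and Proposition~\ref{prop:locI},
\[
\eta_n=G_{n+m}(B_{n,m})=o(\|P_n\|).
\]
For $j<m$, interlacing and the induction hypothesis give $P_{n,j+1}(t)\ge(t-\beta)P_{n,j}(t)$. Combining these estimates, we get $P_n(t)=o(\|P_n\|)$.

On the other hand, orthogonality and the Cauchy--Schwarz inequality give
\[
\frac{\|P_n\|^2}{t-\alpha}\le\int\frac{P_n(x)^2}{t-x}\,d\mu_1(x)=P_n(t)\int\frac{P_n(x)}{t-x}\,d\mu_1(x)\le P_n(t)\,\|P_n\|\,\frac{\|1\|}{t-\beta}.
\]
So $P_n(t)/\|P_n\|$ is bounded away from zero, a contradiction.
\end{proof}

\subsection{Recovery of the generating measure}\label{ss:quad}
\hfill\\

We now show that the simultaneous Gaussian quadrature of the pair is itself a finite Nikishin system. This quadrature is due to Borges \cite{B}. For Nikishin systems it was studied in \cite{FIL}, and formulas for its weights in terms of type I polynomials appear in \cite{CVA}.

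\begin{proof}[Proof of Theorem~\ref{thm:B}, (i)$\Rightarrow$(ii)]
Assume \eqref{eq:orient} and fix $n\ge1$. Write
\[
P=P_{n,n},\qquad (U,V)=\bm A_{n,n+1},\qquad(\widetilde U,\widetilde V)=\bm A_{n,n}.
\]
Then $V$ and $\widetilde V$ are non-zero multiples of $B_{n,n}$ and $B_{n,n-1}$. The measures $Q=U\mu_1+V\mu_2$ and $\widetilde Q=\widetilde U\mu_1+\widetilde V\mu_2$ annihilate the polynomials of degree at most $2n-1$ and $2n-2$, respectively.

The polynomial $T=\widetilde UV-U\widetilde V$ has degree exactly $2n-1$, and
\[
T\mu_1=V\widetilde Q-\widetilde VQ,\qquad T\mu_2=\widetilde UQ-U\widetilde Q.
\]
Counting degrees, we see that $T$ satisfies \eqref{eq:typeII} at the index $(n-1,n)$. So $T$ is a non-zero multiple of $P_{n-1,n}$. (This is a case of Mahler's relations \cite{M}.)

Consider the rational function $f_n=-U/V$, which vanishes at infinity. The zeros $t_1,\ldots,t_n$ of $V$ are simple and lie in $(\beta,\infty)$, by Proposition~\ref{prop:locI}. The residue of $f_n$ at $t_i$ equals
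\[
\frac{T(t_i)}{\widetilde V(t_i)V'(t_i)}.
\]
The numerators are non-zero and have a common sign, by Proposition~\ref{prop:locII}. The same holds for the denominators, since $\widetilde V\sim V$. Hence
\begin{equation}\label{eq:fn}
f_n(x)=\sum_{i=1}^n\frac{\rho_i}{t_i-x},
\end{equation}
where the $\rho_i$ are non-zero and have a common sign.

Let $x_1,\ldots,x_{2n}\le\beta$ be the zeros of $P$. For $j=1,2$, let $\lambda^{(j)}_n$ be the interpolatory quadrature for $\mu_j$ at these nodes. It is the real measure with masses $\lambda^{(j)}_{n,i}$ at the points $x_i$ that has the same moments as $\mu_j$ up to order $2n-1$. Division by $P$ and \eqref{eq:typeII} show that the moments in fact agree up to order $3n-1$. So we may use the quadratures to integrate $P(x)/(x-x_i)$ against $Q$ and $\widetilde Q$. This gives
\[
U(x_i)\lambda^{(1)}_{n,i}+V(x_i)\lambda^{(2)}_{n,i}=0,\qquad
\widetilde U(x_i)\lambda^{(1)}_{n,i}+\widetilde V(x_i)\lambda^{(2)}_{n,i}=\frac1{P'(x_i)}.
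\]
Solving, we find
\begin{equation}\label{eq:weights}
\lambda^{(1)}_{n,i}=\frac{V(x_i)}{T(x_i)P'(x_i)},\qquad \lambda^{(2)}_n=f_n\lambda^{(1)}_n.
\end{equation}
The polynomial $V$ has no zeros in $(-\infty,\beta]$, and $T\sim P$. Therefore the numbers $\lambda^{(1)}_{n,i}$ have a common sign. Their sum is $\mu_1(\bbR)$, so they are positive. Since $\lambda^{(2)}_n$ has total mass $\mu_2(\bbR)>0$, the numbers $\rho_i$ in \eqref{eq:fn} are positive as well.

Thus the measures $\lambda^{(j)}_n$ are positive, and their moments converge to those of the compactly supported measure $\mu_j$. It follows that $\lambda^{(j)}_n\to\mu_j$ weakly.

Fix $x_0<\beta$. The function $f_n$ is positive and increasing on $(-\infty,\beta]$, so \eqref{eq:weights} gives
\[
f_n(x_0)\,\lambda^{(1)}_n((x_0,\infty))\le\mu_2(\bbR).
\]
Since $\liminf\lambda^{(1)}_n((x_0,\infty))\ge\mu_1((x_0,\infty))>0$, the sequence $f_n(x_0)$ is bounded. Rewrite \eqref{eq:fn} as
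\[
f_n(x)=\int_{[\beta,\infty]}\frac{t-x_0}{t-x}\,d\tau_n(t),
\]
where the kernel equals $1$ at $t=\infty$, and $\tau_n$ is a positive measure of total mass $f_n(x_0)$. Along a subsequence, $\tau_n$ converges weakly on the compact space $[\beta,\infty]$ to a measure $\tau$. Along this subsequence, $f_n$ converges locally uniformly on $(-\infty,\beta)$ to
\[
F(x)=\tau(\{\infty\})+\int_{[\beta,\infty)}\frac{d\sigma(t)}{t-x},\qquad d\sigma(t)=(t-x_0)\,d\tau(t).
\]
Test the identity $\lambda^{(2)}_n=f_n\lambda^{(1)}_n$ against continuous functions with compact support in $(-\infty,\beta)$. In the limit, $\mu_2=F\mu_1$ on $(-\infty,\beta)$. Since $\mu_1(\{\beta\})=0$, we conclude that $f=F$ $\mu_1$-a.e.

Finally, if $\supp\sigma$ were finite, then $F=p/q$ would be rational and $p\mu_1-q\mu_2=0$. This contradicts perfectness. So $f$ has the form required in (ii).
\end{proof}

\end{document}
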